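\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A direct proof of eventual smoothness for Hall-MHD]{A direct proof of eventual smoothness of Leray-Hopf weak solutions for the two-dimensional Hall-MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Jung and Shin that all Leray-Hopf weak solutions of the viscous and resistive Hall-MHD system on the plane are eventually smooth. The weak solution is estimated directly, in norms defined by the bounded Fourier weights $\min\{|\xi|,N\}^k$. One inequality, uniform in $N$, controls the derivatives of every order and gives an explicit regularization time. No strong solution is constructed and no uniqueness theorem is used.
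\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the Cauchy problem for the incompressible Hall-magnetohydrodynamic (Hall-MHD) system in its $2\frac12$-dimensional form:
\begin{subequations}\label{HMHD}
\begin{align}
&\pa_t u+u\cdot\nabla u+\nabla p-\nu\Delta u=J\times B,\\
&\pa_t B-\nabla\times(u\times B)-\eta\Delta B+\nabla\times(J\times B)=0,\\
&\nabla\cdot u=\nabla\cdot B=0,\qquad J:=\nabla\times B.
\end{align}
\end{subequations}
The velocity $u$ and the magnetic field $B$ map $[0,\infty)\times\R^2$ to $\R^3$, the scalar $p$ is the pressure, and $\nabla=(\pa_1,\pa_2,0)$. The viscosity $\nu$ and the resistivity $\eta$ are arbitrary positive numbers. We write $L^2_\sigma$ for the divergence-free fields in $L^2(\R^2;\R^3)$, and
\[
U:=(u,B),\qquad \mu:=\min\{\nu,\eta\},\qquad \E_0:=\|u_0\|_{L^2}^2+\|B_0\|_{L^2}^2 .
\]

The study of the Hall term $\nabla\times(J\times B)$ goes back to Lighthill \cite{Lighthill}. For weak solutions and their partial regularity we refer to \cite{ADFL,CDL,CW}, and for strong solutions to \cite{BK,BKS,CDL,CL,DT}. We work in the same class of solutions as \cite{JS}.

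\begin{definition}\upshape
A \emph{global Leray-Hopf weak solution} with data $u_0,B_0\in L^2_\sigma$ is a distributional solution of \eqref{HMHD} with these data such that $u,B\in L^\infty(0,\infty;L^2_\sigma)\cap L^2(0,\infty;\dot H^1)$ and such that, for $s=0$ and for almost every $s>0$,
\begin{equation}\label{energy}
\|U(t)\|_{L^2}^2+2\int_s^t\left(\nu\|\nabla u\|_{L^2}^2+\eta\|\nabla B\|_{L^2}^2\right)d\tau\le\|U(s)\|_{L^2}^2\quad\text{for all }t\ge s.
\end{equation}
A time $s$ for which \eqref{energy} holds is called \emph{admissible}.
\end{definition}

As usual, $U$ is identified with its representative that is weakly continuous in $L^2$. This representative satisfies
\begin{equation}\label{basic}
U\in\mathrm{Lip}([0,\infty);H^{-4}),\qquad \sup_{t\ge0}\|U(t)\|_{L^2}^2\le\E_0,\qquad \int_0^\infty\|\nabla U\|_{L^2}^2\,d\tau\le\frac{\E_0}{2\mu};
\end{equation}
see Appendix \ref{sec:app}. In particular, zero data produce only the zero solution, so we may assume $\E_0>0$.

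\subsection{Eventual smoothness in two dimensions}
Our purpose is to give a simpler proof of the eventual smoothness theorem of Jung and Shin \cite[Theorem 1.1]{JS}. We obtain it with an explicit time.

\begin{theorem}\label{thm:main}\upshape
There is an absolute constant $C_*>0$ with the following property. Let $(u,B)$ be any global Leray-Hopf weak solution of \eqref{HMHD} with nonzero data $u_0,B_0\in L^2_\sigma$, and set
\[
T_0:=\frac{C_*\E_0}{\mu^3}\exp\left(\frac{C_*\E_0}{\mu^2}\right).
\]
Then $(u,B)\in C^\infty([T_0,\infty);H^k(\R^2))$ for every integer $k\ge0$. In particular,
\[
(u,B)\in C([T_0,\infty);H^1(\R^2))\cap C((T_0,\infty);C^\infty(\R^2)).
\]
\end{theorem}

The proof in \cite{JS} follows Leray's scheme \cite{Leray}. One finds a time at which a critical norm is small, starts a global strong solution there, and identifies it with the weak solution. The strong solution is obtained from local well-posedness in $H^1$, a bound on $B+\nabla\times u$ from \cite{BKS}, estimates of $B$ in $\dot H^{1/2}\cap\dot H^1$, and a blow-up criterion. (For $\nu=\eta$, see also the earlier small-data theorem of Danchin and Tan \cite{DT}.) The identification is a separate weak-strong uniqueness theorem, and smoothness then comes from the regularity theory of strong solutions.

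Of this scheme we keep only the choice of a good time. Besides elementary Fourier analysis and Gr\"onwall's lemma, our only tool is Ladyzhenskaya's inequality \cite{La}:
\begin{equation}\label{Lady}
\|f\|_{L^4}^4\le C\|f\|_{L^2}^2\|\nabla f\|_{L^2}^2,\qquad f\in H^1(\R^2).
\end{equation}

\subsection{Truncated energy estimates}
A weak solution cannot be tested against $(-\Delta)^kU$. We therefore replace $|\xi|$ by
\[
w(\xi):=\min\{|\xi|,N\},\qquad N>0.
\]
This weight has two useful properties. First, $w^{2k}$ differs from a constant by a compactly supported function. The constant part is handled by \eqref{energy}, and the compactly supported part gives a legitimate test function. Second, $w$ is subadditive. Together with the skew-symmetry of the nonlinear terms, this lets the estimate close in the truncated norms, with constants independent of $N$.

\begin{remark}\upshape
We add some comments on the origin of these ideas and on the scope of the paper.
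\begin{enumerate}
\item Subtracting a low-frequency balance from the energy inequality is a known device; see \cite{BMR} for a dyadic model and \cite{DE} for the Navier-Stokes equations. Related inequalities are used to prove decay in \cite{ORS} and in the appendices of \cite{JS}. Symmetrizing the flux of a modified energy is familiar from the $I$-method \cite{CKSTT}, and the cancellation in the Hall term is the one used for smooth solutions in \cite{CDL}. What we contribute is the closed estimate of Proposition \ref{prop:flux} and its use in place of the strong solution theory.
\item The paper \cite{JS} also contains three-dimensional results and decay rates. We do not treat those here.
\end{enumerate}
\end{remark}

\textbf{Structure of the paper.} Section \ref{sec:proof} states two propositions, deduces Theorem \ref{thm:main} from them, and then proves them. Appendix \ref{sec:app} recalls the standard facts \eqref{basic}.

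\section{Eventual smoothness in two dimensions}\label{sec:proof}

We use the unitary Fourier transform, identify $\xi\in\R^2$ with $(\xi_1,\xi_2,0)$, and write $\langle f,g\rangle=\int_{\R^2}f\cdot g\,dx$. For $N>0$ and an integer $k\ge1$, put
\[
X_k:=\int_{\R^2}w^{2k}|\wh U|^2\,d\xi,\qquad Y_k:=\int_{\R^2}|\xi|^2w^{2k}|\wh U|^2\,d\xi .
\]
As $N\to\infty$, these quantities increase to $\|U\|_{\dot H^k}^2$ and $\|U\|_{\dot H^{k+1}}^2$. For fixed $N$, \eqref{basic} shows that $X_k$ is bounded and $Y_k$ is integrable in time. Let $Q$ be the Fourier multiplier with symbol
\[
q(\xi):=N^{2k}-w(\xi)^{2k},
\]
which is nonnegative, bounded, and supported in $\{|\xi|\le N\}$. Define the flux
\begin{equation}\label{flux}
\Pi_k:=\langle B\cdot\nabla B-u\cdot\nabla u,Qu\rangle+\langle B\cdot\nabla u-u\cdot\nabla B,QB\rangle-\langle J\times B,QJ\rangle .
\end{equation}

\begin{proposition}\label{prop:energy}
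Let $(u,B)$ be a global Leray-Hopf weak solution. For every admissible $s$ and every $t\ge s$,
\[
X_k(t)+2\mu\int_s^tY_k\,d\tau\le X_k(s)-2\int_s^t\Pi_k\,d\tau .
\]
\end{proposition}

\begin{proposition}\label{prop:flux}
There is $C_k>0$, depending only on $k$, such that for all $N>0$ and all divergence-free $u,B\in H^1(\R^2)$,
\[
2|\Pi_k|\le C_k\left(X_k^{1/2}+Y_k^{1/2}\right)(X_kY_k)^{1/4}(X_1Y_1)^{1/4}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $C_*:=4C_1^2$ and $\delta:=\mu^2/C_*$, so that $T_0=\frac{\E_0}{\mu\delta}e^{\E_0/\delta}$. By \eqref{basic}, the mean of $\|\nabla U\|_{L^2}^2$ over $(0,T_0)$ is at most $\frac\delta2e^{-\E_0/\delta}$. Hence there is an admissible $s\in(0,T_0)$ with
\begin{equation}\label{good}
e^{\E_0/\delta}\|\nabla U(s)\|_{L^2}^2<\delta .
\end{equation}

\noindent$\bullet$ (\textbf{Step 1}: first derivatives) Fix $N$. Propositions \ref{prop:energy} and \ref{prop:flux} with $k=1$ give, for all $t\ge s$,
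\[
X_1(t)+\mu\int_s^tY_1\,d\tau\le Z(t):=\|\nabla U(s)\|_{L^2}^2+\int_s^t\left(C_1X_1Y_1^{1/2}+C_1X_1^{1/2}Y_1-\mu Y_1\right)d\tau .
\]
The function $Z$ is locally absolutely continuous, and $Z(s)<\delta$. Suppose that $Z\le\delta$ on $[s,t]$. Then $C_1X_1^{1/2}\le\mu/2$ on this interval. Using Young's inequality and $X_1\le\min\{Z,\|\nabla U\|_{L^2}^2\}$, we find that almost everywhere on $[s,t]$
\[
Z'\le C_1X_1Y_1^{1/2}-\frac\mu2Y_1\le\frac{C_1^2}{2\mu}X_1^2\le\frac{\mu}{8\delta}\|\nabla U\|_{L^2}^2\,Z .
\]
Gr\"onwall's lemma, \eqref{basic} and \eqref{good} yield $Z(t)\le e^{\E_0/(16\delta)}\|\nabla U(s)\|_{L^2}^2<\delta$. So $Z$ never reaches $\delta$. Therefore, for every $N$,
\begin{equation}\label{H1}
X_1(t)+\mu\int_s^tY_1\,d\tau\le\delta\quad\text{for all }t\ge s,\qquad\text{and hence}\qquad\int_s^\infty X_1Y_1\,d\tau\le\frac{\delta^2}{\mu}.
\end{equation}

\noindent$\bullet$ (\textbf{Step 2}: higher derivatives) We claim that for every $k\ge1$,
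\begin{equation}\label{Hk}
\sup_{t\in I}\|U(t)\|_{H^k}^2+\int_I\|U\|_{H^{k+1}}^2\,d\tau<\infty\quad\text{for each compact interval }I\subset(s,\infty).
\end{equation}
For $k=1$, let $N\to\infty$ in \eqref{H1}. Now let $k\ge2$, and assume \eqref{Hk} for $k-1$. Then $U(r)\in H^k$ for almost every $r>s$, so we can choose an admissible $r\in(s,\min I)$ with $U(r)\in H^k$. By Proposition \ref{prop:flux} and Young's inequality,
\[
2|\Pi_k|\le\mu Y_k+C\left((X_1Y_1)^{1/3}+X_1Y_1\right)X_k\le\mu Y_k+K(1+X_1Y_1)X_k ,
\]
where $C$ and $K$ depend only on $k$ and $\mu$. Insert this in Proposition \ref{prop:energy}, started at time $r$. Since $X_k$ is bounded for fixed $N$, the integral form of Gr\"onwall's lemma applies. With \eqref{H1}, it gives
\[
X_k(t)+\mu\int_r^tY_k\,d\tau\le\|U(r)\|_{\dot H^k}^2\exp\left(K(t-r)+K\delta^2/\mu\right)\quad\text{for all }t\ge r.
\]
The right-hand side does not depend on $N$, and \eqref{Hk} follows by monotone convergence.

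\smallskip
\noindent$\bullet$ (\textbf{Step 3}: regularity in time) By \eqref{basic}, \eqref{Hk} and the inequality $\|f\|_{H^k}^2\le\|f\|_{H^{-4}}\|f\|_{H^{2k+4}}$, we have $U\in C((s,\infty);H^k)$ for every $k$. Since $H^k(\R^2)$ is an algebra for $k\ge2$, the equations, in the form \eqref{projected}, then show by induction on $j$ that $U\in C^j((s,\infty);H^k)$ for all $j$ and $k$. As $s<T_0$, the theorem is proved.
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}
The operator $Q^{1/2}$ is bounded from $H^{-4}$ to $L^2$, so $Q^{1/2}U$ is Lipschitz in time with values in $L^2$ by \eqref{basic}. We may therefore differentiate its squared norm almost everywhere, which amounts to testing the equations with $QU$. The pressure drops out because $Qu$ is divergence-free, and we obtain
\[
\|Q^{1/2}U(t)\|_{L^2}^2+2\int_s^t\left(\nu\|Q^{1/2}\nabla u\|_{L^2}^2+\eta\|Q^{1/2}\nabla B\|_{L^2}^2\right)d\tau=\|Q^{1/2}U(s)\|_{L^2}^2+2\int_s^t\Pi_k\,d\tau .
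\]
Subtract this identity from $N^{2k}$ times \eqref{energy}. Since $N^{2k}\|f\|_{L^2}^2-\|Q^{1/2}f\|_{L^2}^2=\|w^k\wh f\|_{L^2}^2$ and $\nu,\eta\ge\mu$, the proposition follows. \qed

\subsection{Proof of Proposition \ref{prop:flux}}
Write $\theta:=-\xi-\zeta$. If $\wh f\in L^1$ and $g,h\in L^2$, then
\[
\int_{\R^2}fgh\,dx=\frac1{2\pi}\iint\wh f(\xi)\,\wh g(\zeta)\,\wh h(\theta)\,d\xi\,d\zeta ,
\]
and the double integral converges absolutely. We apply this to each term of \eqref{flux}, taking for $f$ the factor that carries $Q$. This gives $2\pi\Pi_k=\iint q(\xi)F(\xi,\zeta)\,d\xi\,d\zeta$, where
\begin{align*}
F(\xi,\zeta):={}&i\big(\zeta\cdot\wh B(\theta)\big)\big[\wh u(\xi)\cdot\wh B(\zeta)+\wh B(\xi)\cdot\wh u(\zeta)\big]
-i\big(\zeta\cdot\wh u(\theta)\big)\big[\wh u(\xi)\cdot\wh u(\zeta)+\wh B(\xi)\cdot\wh B(\zeta)\big]\\
&-\wh J(\xi)\cdot\big(\wh J(\zeta)\times\wh B(\theta)\big),
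\end{align*}
and all products are bilinear (there is no complex conjugation). Because $u$ and $B$ are divergence-free,
\[
\zeta\cdot\wh u(\theta)=-\xi\cdot\wh u(\theta),\qquad\zeta\cdot\wh B(\theta)=-\xi\cdot\wh B(\theta).
\]
The two square brackets are symmetric in $(\xi,\zeta)$, and the triple product is antisymmetric. Hence
\begin{equation}\label{F}
F(\zeta,\xi)=-F(\xi,\zeta),\qquad|F(\xi,\zeta)|\le C|\xi|(1+|\zeta|)\,|\wh U(\xi)|\,|\wh U(\zeta)|\,|\wh U(\theta)| .
\end{equation}
Exchanging $\xi$ and $\zeta$ in the region $|\xi|>|\zeta|$, and using $q(\xi)-q(\zeta)=w(\zeta)^{2k}-w(\xi)^{2k}$, we get
\begin{equation}\label{sym}
2\pi\Pi_k=\iint_{|\xi|<|\zeta|}\left(w(\zeta)^{2k}-w(\xi)^{2k}\right)F(\xi,\zeta)\,d\xi\,d\zeta .
\end{equation}

For $|\xi|<|\zeta|$, put $a=w(\xi)$, $b=w(\zeta)$ and $c=w(\theta)$. Then $a\le b\le a+c$, since $w$ is radially nondecreasing and subadditive. If $|\xi|\ge N$, then $a=b$. Otherwise $|\xi|=a$. In both cases,
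\begin{equation}\label{symbol}
(b^{2k}-a^{2k})|\xi|\le2k\,b^{2k-1}ac\le2k\,b^k(a+c)^{k-1}ac\le k2^k\,b^k\,(a^kc+ac^k).
\end{equation}
Let $g_j:=w^j|\wh U|$, so that $\|g_j\|_{L^2}^2=X_j$ and $\||\xi|g_j\|_{L^2}^2=Y_j$. Combining \eqref{F}, \eqref{sym} and \eqref{symbol}, and then using the Cauchy-Schwarz inequality, we obtain
\[
|\Pi_k|\le Ck2^k\int_{\R^2}(1+|\zeta|)\,g_k(\zeta)\,(g_k*g_1)(-\zeta)\,d\zeta\le Ck2^k\left(X_k^{1/2}+Y_k^{1/2}\right)\|g_k*g_1\|_{L^2}.
\]
Finally, let $\check g_j$ be the inverse Fourier transform of $g_j$. By Plancherel's theorem, H\"older's inequality and \eqref{Lady},
\[
\|g_k*g_1\|_{L^2}\le2\pi\|\check g_k\|_{L^4}\|\check g_1\|_{L^4}\le C(X_kY_k)^{1/4}(X_1Y_1)^{1/4}.
\]
This proves the proposition. \qed

\appendix

\section{Time regularity of Leray-Hopf weak solutions}\label{sec:app}

For divergence-free $u,B\in H^1$ we have
\[
J\times B=\nabla\cdot(B\otimes B)-\tfrac12\nabla|B|^2,\qquad\nabla\times(u\times B)=B\cdot\nabla u-u\cdot\nabla B .
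\]
With $\mathbb P$ denoting the Leray projection, the weak form of \eqref{HMHD} therefore reads
\begin{equation}\label{projected}
\pa_tu=\nu\Delta u+\mathbb P\nabla\cdot(B\otimes B-u\otimes u),\qquad
\pa_tB=\eta\Delta B+\nabla\times\big(u\times B-\nabla\cdot(B\otimes B)\big).
\end{equation}
The quadratic expressions are bounded in $L^1(\R^2)\hookrightarrow H^{-2}(\R^2)$, uniformly in time, so both right-hand sides belong to $L^\infty(0,\infty;H^{-4})$. Hence $U$ agrees for almost every $t$ with a Lipschitz map $[0,\infty)\to H^{-4}$ that starts at $(u_0,B_0)$. This map is bounded in $L^2$, and so it is weakly continuous in $L^2$. For $s=0$ and for almost every $s>0$, it satisfies \eqref{energy} for almost every $t\ge s$, and then for every $t\ge s$ by weak lower semicontinuity of the norm. The two bounds in \eqref{basic} follow from \eqref{energy} with $s=0$.

\end{document}
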